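\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[breaklinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathrm{E}}
\newcommand{\disc}{\mathrm{disc}}
\newcommand{\eps}{\varepsilon}

\title{\Large Estimating Graph Parameters by Searching Forward\\ in Random Order Streams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Peng and Sohler that the number of connected components of a graph can be estimated in constant space from one pass over its edges in random order. Their proof counts the trees that can be mistaken for a component. Ours replaces this count by the fact that a weight attached to each search has expectation at most one. With probability at least $2/3$, the resulting algorithm estimates
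\begin{itemize}
\item the number of connected components to within $\eps n$ in $(1/\eps)^{O(1/\eps)}$ words, which matches the best known bound,
\item the minimum spanning tree weight, for weights in $\{1,\dots,W\}$, to within a factor $1\pm\eps$ in $(W/\eps)^{O(W/\eps)}$ words,
\item the independence number of a minor-free graph to within a factor $1\pm\eps$ in $2^{2^{(1/\eps)^{O(1)}}}$ words.
\end{itemize}
\end{abstract}

\section{Introduction}

Many parameters of a large network can be estimated by exploring the surroundings of a few random vertices. When the network is only available as a stream of edges, such an exploration is difficult, because an edge may go by before we learn that we need it. In adversarial order this obstacle is real: estimating the number of connected components of an $n$-vertex graph to within $\eps n$ takes $n^{1-O(\eps)}$ space~\cite{HP16}.

Peng and Sohler~\cite{PS18} proved that if the order is uniformly random, then $(1/\eps)^{O(1/\eps^3)}$ words suffice, with no assumption on the degrees. Chiplunkar, Kallaugher, Kapralov and Price~\cite{CKKP22} lowered the bound to $(1/\eps)^{O(1/\eps)}$. In this paper we prove the theorem, with the improved bound, from three short expectation estimates and Markov's inequality.

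\subsection{Our Results}

All our algorithms make one pass and do not know the number of edges in advance. The main theorem is the following. Its complete proof is in Section~\ref{sec:cc} and relies on no earlier result.

\begin{theorem}\label{thm:cc}
Let $0<\eps,\rho<1/2$. From a random order stream of the edges of any $n$-vertex graph with $c$ connected components, one can compute a number $\hat c$ such that $|\hat c-c|\le\eps n$ with probability at least $1-\rho$. The space in words, the time per edge and the post-processing time are all $(1/(\eps\rho))^{O(1/\eps)}$.
\end{theorem}

The case $\rho=1/3$ implies Theorem~1.1 of~\cite{PS18}. We also recover the other two results of that paper, each with a smaller space bound.

\begin{theorem}\label{thm:mst}
Let $0<\eps<1/2$. From a random order stream of a connected graph with edge weights in $\{1,\dots,W\}$, the weight of a minimum spanning tree can be estimated to within a factor $1\pm\eps$, with probability at least $2/3$, in $(W/\eps)^{O(W/\eps)}$ words.
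\end{theorem}

\begin{theorem}\label{thm:mis}
Fix $t$ and let $0<\eps<1/2$. From a random order stream of a $K_t$-minor-free graph, the size of a maximum independent set can be estimated to within a factor $1\pm\eps$, with probability at least $2/3$, in $2^{2^{(1/\eps)^{O(1)}}}$ words.
\end{theorem}

\subsection{Our Techniques}

From a sampled vertex we run Prim's algorithm~\cite{Pri57} \emph{forward in time}. Each step takes the lexicographically first edge that leaves the current tree, among all edges that arrive after the edge taken last. A stack carries this out in one pass.

It matters that we take the lexicographically first edge and not the earliest one. The arrival time of the earliest edge depends on how many edges leave the tree. The lexicographically first edge is determined by the \emph{set} of edges still to come, so its position in the rest of the stream is uniform, in every graph.

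We can therefore place a fair bet on each step. A search starts with weight $1$. If its next edge arrives within about a $1/R$ fraction of the stream, its weight is multiplied by $R$. Otherwise its weight becomes $0$. The expected final weight is at most $1$. A direct calculation shows that the one correct outcome already contributes $1-O(k^2/R)$ to this expectation, where $k$ bounds the number of steps. By subtraction, all incorrect outcomes together contribute $O(k^2/R)$. We never need to know what they look like or how many there are.

\subsection{Comparison to \cite{PS18} and \cite{CKKP22}}

We keep three ideas of Peng and Sohler: trust a search only if it finishes early in the stream, scale by the inverse probability of this event, and store positions so that the test can wait until the length of the stream is known. Their analysis then introduces violating edges, distinguishes three cases by component size, bounds the number of lexicographic BFS trees of each boundary size, and sums the resulting series. Here Lemma~\ref{lem:weights}(a) replaces all of these steps, and one estimator handles all component sizes.

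The algorithm of \cite[Section~5]{CKKP22} also collects a component from each sampled vertex and rejects it if its timestamp exceeds a threshold. Its analysis goes through a long sequence of lemmas. It also covers hidden-batch streams, which we do not treat. The dependence on $\eps$ in Theorem~\ref{thm:cc} is due to that paper. Our contribution is the forward search and the proof that it allows. This proof works directly with the random permutation and needs no simulated timestamps.

\subsection{Other Related Work}

Kallaugher, Kapralov and Price~\cite{KKP22} simulate random walks by giving each step a short window of the stream and correcting the bias by rejection sampling. Our test on the gaps between consecutive edges is close to their windows in spirit, and our weight is essentially the likelihood ratio of importance sampling. The reductions to small components and from spanning trees to components are due to Chazelle, Rubinfeld and Trevisan~\cite{CRT05}.

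Property testers have been simulated in random order streams for bounded degree graphs~\cite{MMPS17} and, with one-sided error, for general graphs~\cite{CFPS20}. Assadi and Sundaresan~\cite{AS23} showed that no algorithm counts components to within $\eps n$, for all $\eps$, in space $2^{o(1/\eps)}n^{o(1)}$.

\section{Preliminaries}

The input is a simple undirected graph $G=(V,E)$ with $V=\{1,\dots,n\}$ and $m=|E|$. Its edges occupy the positions $1,\dots,m$ of the stream in uniformly random order. The algorithm knows $n$ but not $m$. A word has $O(\log n)$ bits. A \emph{pair} is a two-element subset of $V$, which may or may not be an edge.

\section{Approximating the Number of Connected Components}\label{sec:cc}

We first express the number of small components as a sum over searches. We then show how to run these searches forward in the stream and how to weight their outcomes.

\subsection{True and Forward Searches}

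Fix an integer $k\ge1$. Given a root $v$ and a sequence of pairs $e_1,\dots,e_j$ with $0\le j\le k$, a \emph{search rule} specifies a \emph{value} in $[0,1]$ and an ordered list of other pairs, called the \emph{candidates}. The rule does not depend on $E$. For Theorem~\ref{thm:cc} we need only one example.

\begin{quote}
\textbf{Prim's rule.} The candidates are the pairs with exactly one endpoint in $\{v\}\cup e_1\cup\dots\cup e_j$, in lexicographic order. The value is $1/(j+1)$ if $j<k$, and $0$ if $j=k$.
\end{quote}

\begin{definition}
The \emph{true search} from $v$ starts with the empty sequence and repeatedly appends the first candidate that is an edge of $G$. The \emph{forward search} repeatedly appends the first candidate that is an edge of $G$ and arrives later than all edges appended so far. Each search stops when it has $k$ edges or when there is no such candidate. We write $P(v)$ and $F(v)$ for the sequences produced by the true and the forward search, and $f(v)$ and $\tilde f(v)$ for their values.
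\end{definition}

Here ``first'' refers to the list of candidates. Note that $P(v)$ and $f(v)$ do not depend on the order of the stream. Our goal is to estimate
\[
\mu=\frac1n\sum_{v\in V}f(v).
\]
Under Prim's rule, a vertex in a component $C$ has $f(v)=1/|C|$ if $|C|\le k$, and $f(v)=0$ otherwise. So $n\mu$ is the number of components with at most $k$ vertices.

\subsection{Running the Forward Search in One Pass}

For a root $v$ we store a sequence $e_1,\dots,e_j$, initially empty, together with the positions $t_1<\dots<t_j$ of its edges.

\begin{algorithm}[H]
\caption{Updating the forward search from $v$ when edge $e$ arrives}\label{alg:update}
\begin{algorithmic}[1]
\For{$i=1$ to $\min\{j+1,k\}$}
 \If{$e$ is a candidate for $(v;e_1,\dots,e_{i-1})$, and either $i=j+1$ or $e$ precedes $e_i$ in that list}
  \State replace the sequence by $e_1,\dots,e_{i-1},e$, let $t_i$ be the position of $e$, and \Return
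 \EndIf
\EndFor
\end{algorithmic}
\end{algorithm}

By induction, the stored sequence is always the forward search on the edges read so far. Indeed, the loop finds the first step, if any, that prefers the new edge $e$ to what it did before. The earlier steps are unchanged, and no step follows, since nothing has arrived after $e$. At the end of the stream we therefore hold $F(v)$.

\subsection{The Estimator}

Let $R$ and $\ell$ be positive integers. Consider a sequence of $j$ edges at positions $t_1,\dots,t_j$, and put $t_0=0$. Call the sequence \emph{quick} if $1\le t_i-t_{i-1}\le\ell$ for all $1\le i\le j$. Its \emph{weight} is $R^j$ if it is quick, and $0$ otherwise. In particular, the empty sequence has weight $1$. Let $X_v$ be the weight of $F(v)$.

\begin{algorithm}[H]
\caption{Estimating $\mu$ with error $\delta$ and failure probability $\rho$}\label{alg:estimate}
\begin{algorithmic}[1]
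\State $R\gets\lceil 27k^2/(\delta\rho)^2\rceil$ and $s\gets R^{k+1}$
\State draw roots $v_1,\dots,v_s\in V$ independently and uniformly
\State run Algorithm~\ref{alg:update} for all roots in parallel, count the edges, and store the first $s^2$ of them
\If{$m\le s^2$} \Return $\mu$, computed exactly from the stored graph
\EndIf
\State $\ell\gets\lfloor m/(R+2k)\rfloor$
\State \Return $Z=\frac1s\sum_{i=1}^s X_{v_i}\,\tilde f(v_i)$
\end{algorithmic}
\end{algorithm}

Say that two vertices $u,v$, possibly equal, \emph{overlap} if $f(u)f(v)>0$ and the sequences $P(u)$ and $P(v)$ share an edge.

\begin{theorem}\label{thm:estimate}
Let $0<\delta,\rho<1/2$. If every vertex overlaps at most $2k^2$ vertices, then the output of Algorithm~\ref{alg:estimate} is within $\delta$ of $\mu$ with probability at least $1-\rho$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:cc}]
Use Prim's rule with $k=\lceil2/\eps\rceil$ and $\delta=\eps/2$, and let $\hat c$ be $n$ times the output. Overlapping vertices lie in a common component of size at most $k$, so Theorem~\ref{thm:estimate} applies. At most $n/k\le\eps n/2$ components have more than $k$ vertices, so $|c-n\mu|\le\eps n/2$. This gives the error bound. The space and time are polynomial in $s=(1/(\eps\rho))^{O(1/\eps)}$. This includes the case $m\le s^2$, where all but $2s^2$ vertices are isolated and have value $1$.
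\end{proof}

\subsection{Proof of Theorem~\ref{thm:estimate}}

We may assume $m>s^2$. Then $n\ge s$, $m\ge R^2$ and $\ell\ge1$. Put $\eta=3k^2/R\le(\delta\rho/3)^2$. From $\frac{m}{R+2k}-1\le\ell\le\frac m{R+2k}$ and $R\le m/R$ we get
\begin{equation}\label{eq:ell}
(1-3k/R)\,m\;\le\;R\ell\;\le\;m-2k\ell .
\end{equation}

Let $Y_v$ be the weight of the true sequence $P(v)$. If $P(v)$ is quick, then its edges arrive in order. Each choice of the true search is then available to the forward search, so $F(v)=P(v)$. Hence
\begin{equation}\label{eq:agree}
Y_v>0\quad\text{implies}\quad X_v=Y_v\ \text{ and }\ \tilde f(v)=f(v).
\end{equation}

\begin{lemma}\label{lem:weights}
For all vertices $u,v$, with expectations taken over the order of the stream,
\begin{enumerate}
\item[(a)] $\E[X_v]\le1$;
\item[(b)] $\E[Y_v]\ge1-\eta$;
\item[(c)] $\E[Y_uY_v]\le R^k$, and $\E[Y_uY_v]\le1$ if $P(u)$ and $P(v)$ share no edge.
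\end{enumerate}
\end{lemma}

\begin{proof}
(a) Follow the forward search while revealing the stream from the left. Suppose that the search has made $i<k$ steps and exactly the first $t_i$ positions are revealed. Since $G$ is fixed, we know the set of unrevealed edges. This set determines whether the search continues and, if so, which edge $e_{i+1}$ it takes. We then reveal positions until that edge appears. We never look ahead, so at each step the unrevealed edges are in uniformly random order.

Now track the weight of the current sequence, which starts at $1$. If the search has stopped or the weight is $0$, the weight no longer changes. Otherwise $t_i\le k\ell$, and $e_{i+1}$ is uniformly placed among $m-t_i\ge R\ell$ positions by~\eqref{eq:ell}. The step multiplies the weight by $R$ with probability $\ell/(m-t_i)\le1/R$, and by $0$ otherwise. So none of the $k$ steps increases the expected weight.

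(b) Let $P(v)$ have $j\le k$ edges. Exactly $\ell^j$ placements of these edges are quick, and each has probability at least $m^{-j}$. By~\eqref{eq:ell},
\[
\E[Y_v]\ge(R\ell/m)^j\ge(1-3k/R)^k\ge1-\eta .
\]

(c) The first bound follows from $Y_u\le R^k$, $Y_v\le X_v$ and (a). For the second, let the two sequences have $j\le2k$ edges in total, all distinct. At most $\ell^j$ placements make both sequences quick. Each has probability at most $(m-2k)^{-j}\le(R\ell)^{-j}$ and gives $Y_uY_v=R^j$.
\end{proof}

We compare $Z$ with its error-free counterpart $Z'=\frac1s\sum_{i}Y_{v_i}f(v_i)$. Values lie in $[0,1]$, so~\eqref{eq:agree} gives $0\le X_v\tilde f(v)-Y_vf(v)\le X_v-Y_v$. Parts (a) and (b) now yield
\[
\E|Z-Z'|\le\eta\qquad\text{and}\qquad\E[Z']\ge(1-\eta)\mu .
\]
Next we expand $Z'^2$ and apply (c). The diagonal terms contribute at most $R^k/s$. Two independent roots overlap with probability at most $2k^2/n$, and roots $u,v$ that do not overlap satisfy $\E[Y_uf(u)\,Y_vf(v)]\le f(u)f(v)$. Since $n\ge s=R^{k+1}$,
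\[
\E[Z'^2]\le\mu^2+R^k\Big(\frac1s+\frac{2k^2}{n}\Big)\le\mu^2+\eta .
\]
Therefore $\E[(Z'-\mu)^2]\le(\mu^2+\eta)-2(1-\eta)\mu^2+\mu^2\le3\eta$, and
\[
\E|Z-\mu|\le\eta+\sqrt{3\eta}\le3\sqrt\eta\le\delta\rho .
\]
Markov's inequality completes the proof of Theorem~\ref{thm:estimate}, and with it that of Theorem~\ref{thm:cc}.\qed

\section{Approximating the Minimum Spanning Tree Weight}

Like~\cite{PS18}, we use the reduction of~\cite{CRT05}.

\begin{proof}[Proof of Theorem~\ref{thm:mst}]
Assume $n\ge2$. Let $c_w$ be the number of components of the spanning subgraph formed by the edges of weight at most $w$. Kruskal's algorithm takes exactly $c_w-1$ edges of weight greater than $w$. So the minimum spanning tree has weight
\[
M=\sum_{w=0}^{W-1}(c_w-1).
\]
The edges of weight at most $w$ form a random order stream of their own. We apply Theorem~\ref{thm:cc} to these $W$ streams in parallel, with error parameter $\eps/(2W)$ and failure probability $1/(3W)$. With probability at least $2/3$ the total error is at most $\eps n/2\le\eps(n-1)\le\eps M$. The space is $W\cdot(6W^2/\eps)^{O(W/\eps)}=(W/\eps)^{O(W/\eps)}$.
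\end{proof}

\section{Approximating Disc Statistics and Maximum Independent Set}

We now apply Theorem~\ref{thm:estimate} with a different search rule. Call a vertex \emph{low} if its degree in $G$ is at most $d$, and \emph{high} otherwise. Let $G_{|d}$ be the graph on $V$ that keeps only the edges between low vertices. For a graph $H$, let $\disc_r(v,H)$ be the isomorphism type of the subgraph induced by the vertices within distance $r$ of $v$, rooted at $v$.

\begin{theorem}\label{thm:disc}
Let $d,r\ge1$, $k=(d+1)^{r+1}$ and $0<\delta,\rho<1/2$. Let $g$ map disc types to $[0,1]$. From a random order stream of any graph $G$, the average $\frac1n\sum_v g(\disc_r(v,G_{|d}))$ can be estimated to within $\delta$, with probability at least $1-\rho$, in $(k/(\delta\rho))^{O(k)}$ words.
\end{theorem}

Taking $g$ to be an indicator function gives the frequency of any disc type. We first deduce Theorem~\ref{thm:mis} and then prove Theorem~\ref{thm:disc}.

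\subsection{From Discs to Independent Sets}

We use Mader's theorem~\cite{Mad67}: for every $t$ there is an integer $a\ge1$ such that every nonempty $K_t$-minor-free graph has a vertex of degree at most $a$. Removing such vertices one at a time shows that the graph has an orientation with out-degrees at most $a$, and that it is $(a+1)$-colorable. So on $n$ vertices it has at most $an$ edges, and its independence number $\alpha$ is at least $n/(a+1)$.

The proof of the next lemma is the known contraction argument behind partition oracles~\cite{CHW08,HKNO09,Ona10,LR15}. We include it because we need a version that ignores vertex labels.

\begin{lemma}\label{lem:local}
For fixed $t$ and $0<\delta<1/2$, there are $r=(1/\delta)^{O(1)}$ and a computable function $g$ with values in $[0,1]$ such that every $K_t$-minor-free graph $H$ on $n$ vertices satisfies
\[
\alpha(H)\le\sum_v g(\disc_r(v,H))\le\alpha(H)+\delta n .
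\]
\end{lemma}

\begin{proof}
Start with the partition into single vertices and perform $h=\lceil4a\ln(a/\delta)\rceil$ rounds. In a round, each part tosses a fair coin. If it has neighboring parts, it points to one with which it shares the most edges, breaking ties uniformly at random. Every tails part that points to a heads part merges into it.

Let $b$ be the number of edges between different parts. Let $b_A$ be the number of edges between a part $A$ and the part it points to, or $0$ if there is none. The parts are connected, so contracting them gives a $K_t$-minor-free graph, and orienting this graph shows that $b\le a\sum_Ab_A$. A part $A$ with $b_A>0$ merges into its target with probability $1/4$, and different merges absorb different edges. So a round multiplies $\E[b]$ by at most $1-1/(4a)$, and at the end $\E[b]\le an\,e^{-h/(4a)}\le\delta n$.

Let $A_v$ be the final part containing $v$. Then
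\[
\alpha(H)\le\sum_A\alpha(H[A])=\sum_v\frac{\alpha(H[A_v])}{|A_v|}\le\alpha(H)+b .
\]
It remains to see that $\E[\alpha(H[A_v])/|A_v|]$ is a function $g$ of $\disc_r(v,H)$. Think of the random choices of all possible parts as drawn in advance. A round turns a diameter bound $D$ into $3D+2$, so after $i$ rounds all parts have diameter less than $3^i$. The next part of $v$ is determined by the parts at most three steps from its current part in the contracted graph, together with their edges and random choices. These parts lie within distance $4\cdot3^i$ of $v$. By induction, $A_v$ is determined within distance $\sum_{i<h}4\cdot3^i\le r:=2\cdot3^h$ of $v$. The process uses no labels, so $g$ is well defined. It can be computed by enumerating the random choices on the disc.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mis}]
Put $\delta=\eps/(3(a+1))$ and $d=\lceil2a/\delta\rceil$. At most $2an/d\le\delta n$ vertices are high, so $\alpha(G)\le\alpha(G_{|d})\le\alpha(G)+\delta n$. Apply Lemma~\ref{lem:local} to $H=G_{|d}$, and estimate the sum by Theorem~\ref{thm:disc} with $\rho=1/3$. The total error is at most $3\delta n\le\eps\alpha(G)$. The space bound follows from $k=(d+1)^{r+1}=2^{(1/\eps)^{O(1)}}$.
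\end{proof}

\subsection{Proof of Theorem~\ref{thm:disc}}

\paragraph{Exploring a disc.}
To \emph{scan $x$ from $p$}, test whether $\{x,y\}$ is an edge for $y=p,p+1,\dots,n,1,\dots,p-1$, skipping $y=x$, and halt once $d+1$ neighbors have been seen. A scan either shows that $x$ is high, or shows that it is low and lists its neighbors.

The exploration from $v$ first scans $v$ from $v$ and puts it in level $0$. For $i=1,\dots,r$, it goes through the low vertices $p$ of level $i-1$ and their unscanned neighbors $x$ in increasing order, scans $x$ from $p$, and puts $x$ in level $i$. Repeated tests are answered from memory.

If $v$ is high, its disc is a single vertex. Otherwise the low vertices of level $i$ are exactly the vertices at distance $i$ from $v$ in $G_{|d}$, and all their edges are known. So the exploration determines $\disc_r(v,G_{|d})$. On any graph it makes at most $1+d+\dots+d^r\le(d+1)^r$ scans and finds at most $k$ edges. It needs $O(k)$ words, since each scan covers a cyclic interval of labels.

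\paragraph{The search rule.}
Given $(v;e_1,\dots,e_j)$, run the exploration from $v$ on the graph with edge set $\{e_1,\dots,e_j\}$. The value is $g$ of the resulting disc. The candidates are the pairs that are first tested after all of $e_1,\dots,e_j$ have been found, in the order of testing. Two candidates can be compared in $O(k)$ words by repeating this run.

Suppose that $e_1,\dots,e_j$ are the first $j$ edges found by the exploration of $G$. Then the run above agrees with the exploration of $G$ up to the first candidate that lies in $E$, or to the end if there is none. By induction, $P(v)$ is the sequence of edges found in $G$, and $f(v)=g(\disc_r(v,G_{|d}))$.

\paragraph{Overlaps.}
Fix an edge $\{x,y\}$. Suppose that the exploration from a root $v\ne x$ finds it while scanning $x$ from $p$. Then $p$ is either $y$ or one of the $d$ neighbors of $x$ that come just before $y$ in cyclic order. Moreover, $v$ is within distance $r-1$ of $p$ in $G_{|d}$. This leaves at most $(d+1)\cdot(d+1)^{r-1}$ choices for $v$.

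Allowing also $v=x$, and exchanging $x$ and $y$, we see that each edge lies in at most $2((d+1)^r+1)\le2k$ of the sequences $P(v)$. So every vertex overlaps at most $2k^2$ vertices. This is the reason for starting a scan at $p$. With a fixed starting point, all leaves of a star would read the same edges at its center.

We now round $g$ to multiples of $1/\lceil2/\delta\rceil$, store it as a table with $k^{O(k)}$ entries, and apply Theorem~\ref{thm:estimate} with error $\delta/2$. The space is $(k/(\delta\rho))^{O(k)}$.\qed

\section{Conclusions and Open Problems}

When a search chooses its next edge from the set of remaining edges without regard to their order, the arrival time of that edge is uniform. This fact controls all false positives at once, whatever the degrees. For connected components, a gap remains between the upper bound $(1/\eps)^{O(1/\eps)}$ and the lower bound $2^{\Omega(1/\eps)}$ of~\cite{AS23}. It would also be interesting to know whether an equally short argument covers the hidden-batch streams of~\cite{CKKP22}.

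\end{document}
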